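\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\q}{\vec{q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\begin{document}

\begin{center}
{\large\bf Dynamical Magnetic Susceptibility of the Infinite-Dimensional $t$-$J$ Model:\\[1mm]
Exact Solution to First Order in the Doping}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.4cm}
\noindent
We obtain the dynamical spin structure factor of the $t$-$J$ model at $J=0$ in
{\em closed form}, to first order in the doping, on the infinite-dimensional
hypercubic lattice. The formula holds for all wave vectors and all nonzero
frequencies and temperatures. We prove that the spin relaxation rate grows
strictly from the zone centre to the antiferromagnetic point, and that away from
the zone centre it becomes $\q$-independent as $T\to0$. A kinetic equation then
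gives the central peak, also for $J>0$, without free parameters.
\vskip0.75cm

The self energy of lattice electrons with a local interaction loses its momentum
dependence when the dimension $d$ tends to infinity \cite{mv}. The resulting
{\em dynamical mean field theory} (DMFT) \cite{gkkr} reduces one-particle
properties to those of a self-consistent impurity model. Susceptibilities follow
from a ladder equation whose input is the two-particle vertex of that model
\cite{jarrell}. For a doped Mott insulator both steps are normally numerical.

Pruschke, Obermeier and Keller \cite{pok} carried them out for the $t$-$J$ model
at one doping and one temperature, using the non-crossing approximation and
Pad\'e continuation. For $J=0$ they found a weakly $\q$-dependent structure
factor, largest at $\q=0$ for low frequencies and at the antiferromagnetic point
for higher ones. Since then the local vertex has become numerically accessible
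at real frequencies \cite{kugler}. On the analytic side there are an approximate
solution of the static ladder equation \cite{otsuki}, mode-coupling theories
\cite{plakida} and finite orders of high-temperature series \cite{hts}. Results
to all orders in the hopping exist for a single hole \cite{br,msv,onehole}. They
concern its propagator and its conductivity, which needs no vertex corrections
\cite{khurana}. To our knowledge there is no such result for the $\q$-dependent
spin dynamics, where these corrections are essential. Here we derive it directly
from the lattice Hamiltonian.

We consider
$$
H=-\frac{t}{\sqrt{2d}}\sum_{\langle i,j\rangle\sigma}
\left(\hat c^\dagger_{i\sigma}\hat c_{j\sigma}+{\rm h.c.}\right)
+\frac{J}{d}\sum_{\langle i,j\rangle}\vec S_i\cdot\vec S_j
$$
on a periodic hypercubic lattice of $N$ sites. The sums run over bonds, the
operators $\hat c$ exclude double occupancy, and $t=1$. The density of holes is
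$\delta$. With $M_{\q}=2\sum_xe^{-i\q\cdot x}S^z_x$ and $\beta=1/T$ we define
$$
C(\tau)=\frac1N\langle M_{\q}(\tau)M_{-\q}\rangle\;,\qquad
\chi_{\q}(i\nu)=\frac12\int_0^\beta\! d\tau\,e^{i\nu\tau}C(\tau)\;,\qquad
S(\q,\omega)=\frac{\im\chi_{\q}(\omega+i0)}{1-e^{-\beta\omega}}\;.
$$
For $d\to\infty$ the wave vector enters only through
$X=\lim d^{-1}\sum_l\cos q_l$ \cite{mh}. The zone centre has $X=1$, the
antiferromagnetic point has $X=-1$, and $X=0$ gives the local susceptibility. In
the paramagnetic phase the exchange is accounted for by the DMFT relation
\cite{pqok}
\begin{equation}\label{rpa}
1/\chi^{tJ}_{\q}(z)=1/\chi^\infty_{\q}(z)+JX\;,
\end{equation}
where $\chi^\infty$ belongs to $J=0$, the $U=\infty$ Hubbard model. We therefore
set $J=0$ until further notice. By the first order in $\delta$ we mean the
derivative at $\delta=0$ in the grand canonical ensemble, followed by
$N\to\infty$ and then $d\to\infty$. Spectra converge as measures in $\omega$.

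To state the result, let $\epsilon,\epsilon'$ be jointly Gaussian with zero mean,
unit variance and $\langle\epsilon\epsilon'\rangle=X$. Each has the free density
of states $\rho_0(\epsilon)=e^{-\epsilon^2/2}/\sqrt{2\pi}$ as its distribution.
Put
$$
g(\zeta)=\Big\langle\frac1{\zeta-\epsilon}\Big\rangle\;,\qquad
\Pi_X(\zeta_1,\zeta_2)=
\Big\langle\frac1{(\zeta_1-\epsilon)(\zeta_2-\epsilon')}\Big\rangle\;.
$$
The propagator $P(z)$ of one hole among random spins, found by Metzner, Schmit
and Vollhardt \cite{msv}, is given parametrically by
\begin{equation}\label{P}
z=2\zeta-\frac{3}{2g(\zeta)}\;,\qquad P(z)=2g(\zeta)\;.
\end{equation}
We write $E^\pm=E\pm i0$, $\rho(E)=-\im P(E^+)/\pi$ and
$Z=\int dE\,\rho(E)e^{-\beta E}$. An index 1 or 2 on $\zeta$, $g$ or $P$ refers
to the argument $z_1$ or $z_2$. Define
\begin{equation}\label{W}
K_X(z_1,z_2)=\frac1{g_1g_2}-\frac1{\Pi_X(\zeta_1,\zeta_2)}\;,\qquad
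W_X(z_1,z_2)=(P_1-P_2)^2\,(K_1-K_X)\;,
\end{equation}
where the index on $K$, $\Pi$ and $W$ is always the value of $X$.
{\em For every $T>0$, $-1\le X\le1$ and $\omega\ne0$ one has, to first order in
$\delta$,}
\begin{equation}\label{main}
S(\q,\omega)=\frac{\delta}{4\pi Z\omega^2}\int dE\,e^{-\beta E}\,
\re\left[W_X(E^+,E^++\omega)-W_X(E^+,E^-+\omega)\right]\;.
\end{equation}
{\em To the same order the static susceptibility is}
\begin{equation}\label{static}
\chi^\infty_{\q}=\frac\beta2(1-\delta)
-\frac{\delta}{2\pi Z}\int dE\,e^{-\beta E}\im B(E^+)\;,\qquad
B=P'^{\,2}(K_1-K_X)-\beta P^2\frac{dK_X}{dz}\;,
\end{equation}
{\em with $K_X=K_X(z,z)$.} The proof has three parts. We express the moments of
the spectrum through walks of the hole, sum these walks as formal series, and
then continue the sums to real frequencies.

Let $\tr$ be the trace over the one-hole states divided by their number
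$N2^{N-1}$. Without holes $C(\tau)=1$, and the expansion in the hole fugacity
gives
\begin{equation}\label{virial}
C(\tau)=1+\frac{\delta}{\tr e^{-\beta H}}\sum_{m,n\ge0}
\frac{(\tau-\beta)^m(-\tau)^n}{m!\,n!}\,c_{mn}+O(\delta^2)\;,
\end{equation}
with $c_{mn}=\tr(H^mM_{\q}H^nM_{-\q})-N\tr H^{m+n}$. Let $\mu(E,E')$ be the
positive measure that assigns to each pair of one-hole eigenstates the weight
$|\langle E'|[H,M_{-\q}]|E\rangle|^2/(N2^{N-1})$. It is symmetric in $E,E'$ by
lattice inversion. Therefore, for $\omega\neq0$,
\begin{align}
S(\q,\omega)&=\frac{\pi\delta}{2\omega^2\tr e^{-\beta H}}
\int dE\,e^{-\beta E}\mu(E,E+\omega)\;,\label{Smu}\\
D_{mn}\equiv c_{m+n,0}-c_{mn}&=\frac12\int d\mu\;
\frac{(E^m-E'^m)(E^n-E'^n)}{(E-E')^2}\;.\label{Dmu}
\end{align}
Conversely, the moment $\int d\mu\,E^mE'^n$ equals
$2D_{m+1,n+1}-D_{m+2,n}-D_{m,n+2}$.

Following Nagaoka \cite{nagaoka}, we write the traces as sums over closed walks
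of the hole from the origin. A walk of $m+n=2k$ steps has the positive amplitude
$(2d)^{-k}$. It permutes the spins, and a spin configuration contributes only if
it is constant on every cycle of the permutation \cite{al}. A cycle $b$ of $|b|$
spins thus carries a factor $2^{1-|b|}$, and different cycles have independent
orientations. Let $A_b$ be the sum of $e^{-i\q\cdot x}$ over the initial
positions of the spins of $b$, and $A'_b$ the same sum after $n$ steps. Denoting
the weighted sum over walks by $[\cdots]_{mn}$, we have
\begin{equation}\label{cycles}
c_{mn}=\Big[-1+\sum_b\left(A'_bA_b^*-|b|\right)\Big]_{mn}\;,\qquad
D_{mn}=\frac12\Big[\sum_b|A_b-A'_b|^2\Big]_{mn}\;.
\end{equation}
For the second formula note that $c_{mn}$ is real, and that $c_{m+n,0}$ may be
evaluated with both spin operators at the start or with both after $n$ steps.
Unvisited sites drop out, so the summands are bounded independently of $N$ and
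$d$.

Only $O(d^{k-1})$ closed walks of $2k$ steps use fewer than $k$ lattice axes,
and they are negligible for $d\to\infty$. Every other walk uses $k$ axes, each
once forward and once backward, and so defines a {\em pairing} of its steps. Each
pairing is realized by $2^kd(d-1)\cdots(d-k+1)$ walks, whose total amplitude
tends to one. The number of steps $|x-y|$ that separates two visited sites on the
lattice equals the number of pairs with exactly one member between the two
visits. The average of $e^{i\q\cdot(x-y)}$ over the choice of axes and signs
tends to $X^{|x-y|}$.

In particular, the hole is at the same site at two times exactly if the steps in
between are paired among themselves. The intersection of two such time intervals
has the same property. Returns to two different sites can therefore never
interlace. Now take an excursion from the origin, and cut out the part between
the first and the last visit to the first site reached. This part shares no other
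site with the rest of the walk. Repeating the operation at the next site, and so
on, leaves a self-avoiding {\em loop} of length $\ell\ge2$, where a retraced bond
counts as $\ell=2$. The excursion is this loop with a closed walk inserted at each
of the $\ell-1$ sites other than its root. The decomposition is unique, and every
such assembly is again a pairing. By iteration one arrives at the loop trees of
ref.~\cite{msv}.

One passage around a loop shifts its $\ell-1$ spins cyclically, while the inserted
walks move only other spins. Hence the cycles $b$ are the loops, and each has the
weight $2^{2-\ell}$. At any time the spins of a loop occupy all of its sites but
one. Initially the missing site is the root $r$. After $n$ steps it is a site
$r'$, which differs from $r$ only if the loop is {\em open}, that is, begun and
not yet completed. In that case $r'$ is the last site of the loop that the hole
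has reached. It follows that $A_b-A'_b=e^{-i\q\cdot r'}-e^{-i\q\cdot r}$, and for
$d\to\infty$
\begin{equation}\label{open}
D_{mn}=\Big[\sum_{\text{open loops}}\big(1-X^{|r-r'|}\big)\Big]_{mn}\;.
\end{equation}
However many spins an open loop has displaced, it acts like the transfer of one
spin from $r'$ to $r$. This is what makes the problem solvable.

We now sum the trees as formal series. Let $\kappa_\ell$ be the number of
pairings that form a single loop of length $\ell$, and
$\Delta(g)=\sum_\ell\kappa_\ell g^{\ell-1}$. (The $\kappa_\ell$ are the free
cumulants of the Gaussian \cite{lehner}.) Without spin weights the pairings give
the Gaussian moments, and the decomposition reads $1/g=\zeta-\Delta(g)$. With the
weights $2^{2-\ell}$ it gives, for $P=\sum_nz^{-n-1}\tr H^n$,
\begin{equation}\label{dyson}
1/P=z-2\Delta(P/2)\;.
\end{equation}
Defining $\zeta(z)$ by $g(\zeta)=P/2$ we recover (\ref{P}).

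For two-time quantities we give each walk the factor $z_1^{-m-1}z_2^{-n-1}$. The
open loops form a chain that leads from the origin to the position of the hole
after $n$ steps. Every junction of the chain, including its ends, carries one
closed walk before and one after that time. This gives a factor $P_1P_2$. Consider
a link with $j$ steps before and $i$ steps after that time. The insertions at its
remaining sites and its spin weight combine to
$2^{2-i-j}P_1^{i-1}P_2^{j-1}=g_1^{i-1}g_2^{j-1}$. The sum over links, each
weighted with $X^{|r-r'|}$, is thus
\begin{equation}\label{link}
K_X=\sum_{i,j\ge1}\kappa_{ij}(X)\,g_1^{i-1}g_2^{j-1}\;,
\end{equation}
where $\kappa_{ij}(X)$ is the sum of $X^{|r-r'|}$ over the single loops of length
$i+j$, with $r'$ reached after $j$ steps.

The same function of $g_1,g_2$ appears in the problem without spin weights. The
distances $|r-r'|$ add along the chain, because each pair of steps belongs to one
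loop. So in that problem every pair that straddles the time $n$ receives a factor
$X$. By Wick's theorem the sum over all walks is then $\Pi_X$, and the geometric
series over chains gives $1/\Pi_X=1/(g_1g_2)-K_X$. This identifies (\ref{link})
with the $K_X$ of (\ref{W}). That function is familiar as the kernel of the DMFT
ladder \cite{pqok,otsuki}, and the identity is a case of Voiculescu's two-variable
$R$-transform \cite{voiculescu}.

With spin weights and $X=1$ the sum over chains is
$$
F=\sum_{m,n}\frac{\tr H^{m+n}}{z_1^{m+1}z_2^{n+1}}=\frac{P_1-P_2}{z_2-z_1}\;.
$$
Equation (\ref{open}) singles out one link, gives it the value $K_1-K_X$, and
leaves an arbitrary chain on either side. Therefore
\begin{equation}\label{D}
D(z_1,z_2)\equiv\sum_{m,n}\frac{D_{mn}}{z_1^{m+1}z_2^{n+1}}
=F^2(K_1-K_X)=\frac{W_X(z_1,z_2)}{(z_1-z_2)^2}\;.
\end{equation}

For the statics we also need $c_{n0}$. In (\ref{cycles}), $|A_b|^2-|b|$ becomes
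the sum of $X^{|x-y|}$ over ordered pairs of distinct sites of the loop, the root
excluded. The set of loops of length $\ell$ is invariant under a shift of the
root. Summed over this set, all ordered pairs give $\ell\sum_{i+j=\ell}\kappa_{ij}$
and those containing the root give $2\sum_{i+j=\ell}\kappa_{ij}$. Marking one loop
with the difference amounts to adding $P^2\,dK_X/dP$, taken at $z_1=z_2$, to the
self energy in (\ref{dyson}) and keeping the first order. Such an addition
changes $P$ by $-P'$ times itself, so
$$
\sum_nc_{n0}\,z^{-n-1}=-P-P^2\,\frac{dK_X(z,z)}{dz}\;.
$$
Let ${\cal L}$ be the linear map $z^{-k-1}\mapsto(-\beta)^k/k!$, so that
${\cal L}P=\tr e^{-\beta H}$. Integrating (\ref{virial}) over $\tau$ with
$c_{mn}=c_{m+n,0}-D_{mn}$ yields
\begin{equation}\label{staticL}
\chi^\infty_{\q}=\frac\beta2(1-\delta)+\frac\delta2\,\frac{{\cal L}B}{{\cal L}P}\;.
\end{equation}

The series in $1/z$ diverge, so the passage to real frequencies needs an
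argument. We first show that (\ref{P}) defines $\zeta(z)$ up to the real axis,
by a method from free convolution \cite{biane}. One has
$\Delta=\zeta-1/g=\int dx\,\eta(x)/(\zeta-x)$, where $\eta(x)=\rho_0(x)/|g(x^+)|^2$
is positive and has total weight one. Thus $2z=\zeta+3\Delta$, and for
$\zeta=u+iv$
$$
2\im z=v\left(1-3\int\frac{dx\,\eta(x)}{|\zeta-x|^2}\right)\;.
$$
The integral falls from $\infty$ to $0$ as $v$ increases. The bracket therefore
vanishes on a single curve $0<v(u)\le\sqrt3$. On and above this curve the
Cauchy--Schwarz inequality gives
$3\,|\int dx\,\eta(x)/[(\zeta_1-x)(\zeta_2-x)]|<1$. So $z(\zeta)$ is one-to-one
there and has a nonzero derivative. Since $z\simeq\zeta/2$ at infinity, the image
is the closed upper half plane. Note that $\im\zeta>0$ even for real $z$. The
lower half plane follows by conjugation.

Next we show that {\em $\Pi_X$ has no zeros for non-real arguments}. Because
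$\Pi_X(\zeta_1,\zeta_2)=-\Pi_{-X}(\zeta_1,-\zeta_2)$, it suffices to take
$\im\zeta_1>0>\im\zeta_2$. There
\begin{equation}\label{laplace}
\Pi_X=\int_0^\infty\!\!ds\int_0^\infty\!\!ds'\,
\exp\left(i\zeta_1s-i\zeta_2s'-\frac{s^2+s'^2}{2}+Xss'\right)\;.
\end{equation}
Let $|X|<1$ and $Y=\sqrt{1-X^2}$. An integration by parts with
$\partial_s+\partial_{s'}$ shows that $(\zeta_1-\zeta_2)\Pi_X$ is bounded and
continuous up to the real axes. At fixed $\epsilon'$ the variable $\epsilon$ is
Gaussian with mean $X\epsilon'$ and variance $Y^2$, and vice versa. Together with
$\re g(u^\pm)=e^{-u^2/2}\int_0^udy\,e^{y^2/2}$ this gives the boundary value
$$
\im\Pi_X(u^+,u'^-)=\frac{\sqrt{\pi/2}}{Y}\;
e^{-(u^2+u'^2-2Xuu')/2Y^2}\int_{(u'-Xu)/Y}^{(u-Xu')/Y}dy\,e^{y^2/2}\;.
$$
The limits of the integral differ by $(1+X)(u-u')/Y$, so the expression has the
sign of $u-u'$. Poisson's formula in both variables now gives
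\begin{equation}\label{nozero}
\im\left[(\zeta_1-\zeta_2)\,\Pi_X(\zeta_1,\zeta_2)\right]>0
\qquad(\im\zeta_1>0>\im\zeta_2)\;.
\end{equation}
For $X=\pm1$ the weak inequality follows by continuity, and it is strict because
a nonconstant analytic function is an open map. Consequently $W_X$ and $B$ are
analytic off the real axes and continuous up to them.

We can now identify the series with the physical functions. There are at most
$(2k-1)!!\,(2d)^k$ closed walks of $2k$ steps, and $[H,M_{\q}]$ differs from $H$
by a factor of modulus at most two for each hop. The moments of order $k\ge1$ of
$\mu$ and of the one-hole density of states are therefore bounded by
$(a\sqrt k)^k$, uniformly in $d$. Here and below $a$ denotes a constant that may
change from line to line. The convergence of the moments thus implies weak
convergence of both measures, also with the weight $e^{-\beta E}$, and the limit
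may be taken term by term in (\ref{virial}). Let $P$, $F$ and $D$ stand for the
moment for the integral transforms of the limiting measures. By (\ref{Dmu}),
\begin{equation}\label{Dint}
D(z_1,z_2)=\frac12\int\frac{d\mu}{(z_1-E)(z_1-E')(z_2-E)(z_2-E')}\;.
\end{equation}

We must show that $P-2g$ and $\Pi_X\Pi_1D-F^2(\Pi_1-\Pi_X)$, whose series vanish,
vanish as functions of $\zeta_1,\zeta_2$. Put $\zeta_2=\lambda\zeta_1$ with real
$\lambda\ne0$, and let $|\arg\zeta_1-\pi/2|\le\pi/3$ and $|\zeta_1|\ge a\sqrt k$.
Replacing every function by its series, cut off at order $k$, causes an error of
at most $(a\sqrt k/|\zeta_1|)^k$. The truncated expressions are analytic and
uniformly bounded on all of $|\zeta_1|\ge a\sqrt k$, and vanish to order $k$ at
infinity. By Schwarz's lemma they obey the same bound. Choosing $k$ as a small
multiple of $|\zeta_1|^2$, we find that both functions are
$O(e^{-|\zeta_1|^2/a})$. An analytic function with this decay in a sector wider
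than $\pi/2$ is zero; this is Watson's uniqueness argument \cite{hardy}. Since
$\lambda$ is arbitrary, (\ref{P}) and (\ref{D}) hold for all non-real arguments by
analytic continuation. In particular $\tr e^{-\beta H}\to Z$.

With $\hat\mu(z_1,z_2)=\int d\mu/[(z_1-E)(z_2-E')]$, equations (\ref{D}) and
(\ref{Dint}) give
$$
W_X(z_1,z_2)=\tfrac12\hat\mu(z_1,z_1)+\tfrac12\hat\mu(z_2,z_2)-\hat\mu(z_1,z_2)\;.
$$
Terms that depend on one variable drop out of the discontinuity across both real
axes, and Stieltjes inversion leaves
\begin{equation}\label{mu}
\mu(E,E')=\frac1{2\pi^2}\re\left[W_X(E^+,E'^+)-W_X(E^+,E'^-)\right]\;.
\end{equation}
Inserting this into (\ref{Smu}) proves (\ref{main}).

It remains to control large $|E|$. Repeated integration by parts in
(\ref{laplace}), and in the analogous single integral for $g$, shows that the
$1/\zeta$ series of $g$, $\Pi_X$ and their derivatives are asymptotic up to the
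real axes. In the two cases where the integrand does not decay we use instead
$\Pi_{\pm1}=(g_1\mp g_2)/(\zeta_2\mp\zeta_1)$. From $g'\simeq-\zeta^{-2}$ we get
$-\im g(u+iv)=\pi\rho_0(u)+vu^{-2}[1+O(u^{-2})]$. For real $z$ this must equal
$\frac43v|g|^2$, by (\ref{P}). Hence $v\simeq3\pi u^2\rho_0(u)$, and with
$2E=u+3/u+O(u^{-3})$
\begin{equation}\label{tail}
\rho(E)\simeq8\rho_0(u)\simeq\frac{8e^3}{\sqrt{2\pi}}\,e^{-2E^2}\;.
\end{equation}
Fix $X<1$ and keep $\omega$ bounded. The values of $\zeta_2$, $P_2$ and $\Pi_X$ in
the two terms of (\ref{main}) differ by $O(v_2)+O(\rho_0(u_2))$, while
$1/\Pi_X=O(E^2)$. So $\mu(E,E+\omega)$ is at most a power of $|E|$ times
$\rho(E+\omega)$, and the integral in (\ref{main}) is continuous in $\omega$,
including $\omega=0$. In the same way, for every $X$, $|\im B(E^+)|$ is at most a
power of $|E|$ times $\rho(E)$. The series of $B$ is asymptotic in the closed
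upper half plane, so its coefficients are the moments of $-\im B(E^+)/\pi$. This
turns (\ref{staticL}) into (\ref{static}) and completes the proof.

Before using the result we test it against independent information. At $X=0$ it
must reproduce the local susceptibility of the effective impurity model. In the
one-hole sector of that model the empty site couples only to singlets formed by
the local spin and a bath hole. It thus has the propagator (\ref{dyson}), with
$\Delta$ as hybridization function, while the triplets are free. The local spin
operator annihilates the empty state and interchanges singlets and $S^z=0$
triplets. Its commutator with the Hamiltonian therefore only connects the empty
state to the triplets, which gives
$$
\mu(E,E')=2\rho(E)\rho_\Delta(E')+2\rho_\Delta(E)\rho(E')\;,\qquad
\rho_\Delta=-\frac{\im\Delta}{\pi}=\frac{\rho}{2|P|^2}\;.
$$
On the other hand $\Pi_0=g_1g_2$ yields $W_0=2(P_1-P_2)(\Delta_1-\Delta_2)$, and
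(\ref{mu}) is precisely this expression.

At $X=1$ the spectrum (\ref{main}) vanishes, as conservation of the total spin
requires. The term of first order in $1-X$ is
$W_X\simeq4(1-X)\langle[(\zeta_1-\epsilon)^{-1}-(\zeta_2-\epsilon)^{-1}]^2\rangle$.
Its double discontinuity is the bare bubble, as it must be for a current
correlation function \cite{khurana}. Finally, $z_2\to\infty$ in (\ref{D}) gives
$D_{m1}=(1-X)\tr H^{m+1}$. This is the $f$-sum rule
\begin{equation}\label{fsum}
\int d\omega\,\omega\,S(\q,\omega)=\frac\pi2\,(1-X)\,|E_{\rm kin}|\;,
\end{equation}
where $E_{\rm kin}$ is the kinetic energy per site.

We turn to the physical content for $J=0$. For $\omega\to0$, equation
(\ref{main}) becomes $S\simeq\delta\gamma(X)/2\omega^2$ with
\begin{equation}\label{gamma}
\gamma(X)=\frac{2\pi}{Z}\int dE\,e^{-\beta E}\rho(E)^2
\left[\frac1{\Pi_X(\zeta,\zeta^*)}-\frac1{\Pi_1(\zeta,\zeta^*)}\right]\;,
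\qquad\zeta=\zeta(E^+)\;.
\end{equation}
In real time $t'$ the first-order term of $\re C$ thus behaves as
$-\delta\gamma(X)|t'|$ for large $|t'|$, so $\delta\gamma(X)$ is the spin
relaxation rate.

{\em At every temperature $\gamma(X)$ decreases strictly on $-1\le X\le1$, and
$\gamma(1)=0$.} Indeed, $\Pi_X(\zeta,\zeta^*)$ is real, and it is positive by
(\ref{nozero}). With $p=s+s'$ and $y=s-s'$ we obtain from (\ref{laplace})
$$
\frac{\partial\Pi_X(\zeta,\zeta^*)}{\partial X}
=\frac18\int dy\,e^{iuy-(1+X)y^2/4}\,h(y)\;,\qquad
h(y)=\int_{|y|}^\infty\!dp\,(p^2-y^2)\,e^{-vp-(1-X)p^2/4}\;.
$$
The exponential in $h$ is a superposition of Gaussians $e^{-\alpha p^2}$ with
positive weights. For one such Gaussian the Fourier transform of $h$ is
$$
-\frac4u\frac{d}{du}\left(\frac1u\int_0^\infty\!dp\,e^{-\alpha p^2}\sin up\right)
=\frac1{\alpha^2}\int_0^1dx\,(1-x^2)\,e^{-u^2(1-x^2)/4\alpha}>0\;.
$$
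The factor $e^{-(1+X)y^2/4}$ convolves this with a probability distribution. Hence
$\partial\Pi_X/\partial X>0$, which proves the claim.

The limit of low temperature is also explicit. The bracket in (\ref{gamma}) is
$K_1-K_X$. From $\Pi_1(\zeta,\zeta^*)=-\im g/v=\frac43|g|^2$ we find
$K_1=|P|^{-2}\simeq E^2$. For fixed $X<1$ the asymptotic series gives $K_X\to X$
as $|E|\to\infty$. By (\ref{tail}), $Z\simeq4e^3e^{\beta^2/8}$, and the integral in
(\ref{gamma}) is dominated by $E=-\beta/8+O(1)$. Laplace's method therefore yields
\begin{equation}\label{lowT}
\gamma(0)\simeq\frac{\sqrt\pi\,e^3}{8T^2}\,e^{-1/(16T^2)}\;,\qquad
\frac{\gamma(X)}{\gamma(0)}=1-64XT^2+o(T^2)\qquad(T\to0,\ X<1\text{ fixed})\;.
\end{equation}
The relaxation becomes purely local, although the rate vanishes at $X=1$.

The statics favour the zone centre. All walks have even length and positive
weight, so by (\ref{virial}) and (\ref{cycles}) the powers $X^k$, $k\ge1$, enter
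(\ref{static}) with nonnegative coefficients. Thus $\chi^\infty_{\q}$ is largest
at $X=1$. This is the mechanism of refs.~\cite{nagaoka,al}, and its relative size
is $O(\delta)$.

The $1/\omega^2$ singularity of (\ref{main}) is the wing of a central peak of
width $O(\delta)$, which no finite order in $\delta$ can resolve. We obtain this
peak from a kinetic equation within time-dependent DMFT \cite{neq}. As usual at
low density, we keep collisions with one hole at a time. We have no error bound
for this step, so (\ref{peak}) and (\ref{S0}) below are results of kinetic theory
and are not proved in the sense of the formulas above.

Let a site carry the spin $\sigma=\pm1$ with probability $p_\sigma=(1+\sigma m)/2$,
where $m$ is small and modulated with wave vector $\q$. Bath holes of occupation
$f_\sigma(E)\ll1$ flip this spin through the intermediate empty state, at the rate
$$
w_\sigma=2\pi\int dE\,f_\sigma\,\rho_{\Delta\uparrow}\,\rho_{\Delta\downarrow}\,|P|^2\;.
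$$
In equilibrium $f=2\delta e^{-\beta E}/Z$, so that $w_\sigma=\delta\gamma(0)/2$.
To first order in $m$, neither $P$ nor $\rho_{\Delta\uparrow}\rho_{\Delta\downarrow}$
changes, since both are even under spin reversal. The local spectral function
becomes $p_\sigma\rho$. The spectrum for adding an electron remains $f\rho/2$,
because an empty site has no spin. It thus deviates from its equilibrium form
$fp_\sigma\rho$ by $-\sigma mf\rho/2$.

Linearizing the self-consistency condition $\Delta=\zeta-1/g$ shows that a change
of the local propagator changes the bath by $K_X$ times that amount. For a slowly
varying distribution function the kernel has one retarded and one advanced
argument. Hence
$$
\rho_\Delta\,(f_\sigma-f)=-\tfrac12\,\sigma m\,f\rho\,K_X(E^+,E^-)\;,\qquad
2w_\sigma=\delta\gamma(0)-\sigma m\,\delta\,[\gamma(0)-\gamma(X)]\;.
$$
The rate equation $\dot m=-2(p_\uparrow w_\uparrow-p_\downarrow w_\downarrow)$
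then closes on $m$ and reads $\dot m=-\delta\gamma(X)m$. It reproduces the exact
rate (\ref{gamma}) for every $X$ by an independent route. Exponential relaxation
means $\chi^\infty_{\q}(\omega)=(\beta/2)\,\delta\gamma/(\delta\gamma-i\omega)$.

A finite exchange is now included through (\ref{rpa}). For $T>J/2$, $X<1$ and
$\delta\to0$ with $\omega=O(\delta)$,
\begin{equation}\label{peak}
\chi^{tJ}_{\q}(\omega)=\left[2T+JX-\frac{2iT\omega}{\delta\gamma(X)}\right]^{-1}\;.
\end{equation}
This is a relaxational form of the type postulated by Millis, Monien and Pines
\cite{mmp}, with the damping now fixed by (\ref{gamma}). The structure factor is
\begin{equation}\label{S0}
S(\q,\omega)=\frac12\,\frac{\delta\gamma(X)}{\omega^2+\Gamma_{\q}^2}\;,\qquad
\Gamma_{\q}=\delta\gamma(X)\left(1+\frac{JX}{2T}\right)\;.
\end{equation}
For $J=0$ the monotonicity of $\gamma$ implies that $S(\q,0)$ increases towards the
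zone centre, whereas the wings increase towards the antiferromagnetic point. This
is the kind of reversal seen in ref.~\cite{pok}. At small doping it comes from the
relaxation rate and does not require the static ferromagnetic enhancement. For
$J>0$ the antiferromagnetic point has a larger $S(\q,0)$ than a generic one ($X=0$)
as soon as $(1-J/2T)^2<\gamma(0)/\gamma(-1)$. By (\ref{lowT}) the threshold at low
temperature is only $J\simeq64T^3/t^2$. For $J=T$, the choice of ref.~\cite{pok},
the ratio of the two intensities tends to four.

In summary, equations (\ref{main}) and (\ref{static}) give the spin response of the
$U=\infty$ Hubbard model in infinite dimensions exactly to first order in the
doping, with all vertex corrections and directly at real frequencies. They also
show where the replacement of $\chi^\infty_{\q}$ by the local susceptibility,
proposed in refs.~\cite{pok,pqok}, is valid in this limit. For the relaxation rate
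it becomes exact as $T\to0$, with relative error $64|X|(T/t)^2$. It fails at the
zone centre, and by (\ref{fsum}) it misses the $\q$-dependence of the inelastic
spectrum at every temperature. All our statements take $\delta\to0$ at fixed $T$.
They do not describe a degenerate liquid of holes, and we claim no quantitative
accuracy at the values $\delta=5$\%, $T=t/30$ of ref.~\cite{pok}.

\end{document}
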